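\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Disorder chaos in diluted spin glass models\\ at fixed connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove zero temperature disorder chaos for the diluted $K$-spin antiferromagnet and the diluted $K$-spin spin glass, for every $K\ge2$, above a connectivity threshold that does not depend on the size of the perturbation. With exponentially high probability, all near maximizers of the original and the perturbed Hamiltonians have overlap at most $\eps$, and for the spin glass connectivity $O(1/\eps)$ suffices. This strengthens a theorem of Chen and Panchenko, in which $K$ is even and the threshold diverges as the perturbation vanishes. We show that near orthogonality fails for the random $K$-sat model and prove a weaker form of chaos in its place. We also prove chaos for near maximizers of the fully connected $K$-spin model with odd $K$.
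\end{abstract}

\section{Introduction}

We work with the three diluted models studied by Chen and Panchenko in \cite{CP}. Fix an integer $K\ge2$. Throughout, $L$ denotes positive constants that depend only on $K$ and may differ between occurrences. Each model is built from a function $\theta$ on $\{-1,+1\}^K$, called a clause, which may involve independent Rademacher signs $J,J_1,\dots,J_K$.

\medskip\noindent
{\bf Example 1.} ($K$-spin antiferromagnet) $\theta=-\sigma_1\cdots\sigma_K$.

\medskip\noindent
{\bf Example 2.} ($K$-spin spin glass) $\theta=J\sigma_1\cdots\sigma_K$.

\medskip\noindent
{\bf Example 3.} ($K$-sat) $\theta=-\prod_{k\le K}(1+J_k\sigma_k)/2$.

\medskip\noindent
The Hamiltonian with connectivity $\lambda$ is
\[
H_\lambda(\sigma)=\sum_{j\le\pi(\lambda N)}\theta_j(\sigma_{i_{1,j}},\dots,\sigma_{i_{K,j}}),\qquad \sigma\in V,
\]
where $\pi(\lambda N)$ is Poisson with mean $\lambda N$, the $\theta_j$ are independent copies of $\theta$, and the indices are independent and uniform on $\{1,\dots,N\}$. We take $V=\{-1,+1\}^N$ in Examples 2 and 3. In Example 1, $V$ is the set of balanced configurations, $\sum_i\sigma_i\in\{0,1\}$, so the case $K=2$ is the maximum bisection problem on a sparse random graph.

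For $t\in(0,1)$, two correlated copies $H^1_\lambda,H^2_\lambda$ are produced in one of the following ways.

\smallskip\noindent
\emph{(Resampling clauses)} The copies share Poiss$(t\lambda N)$ clauses, and each has Poiss$((1-t)\lambda N)$ independent clauses of its own.

\smallskip\noindent
\emph{(Resampling random signs)} In Examples 2 and 3, the indices are kept, and the signs of each clause are drawn afresh with probability $1-t$. In Example 3 one may instead do this independently for each individual sign.

\smallskip\noindent
We write $R_{1,2}=N^{-1}\sum_i\sigma^1_i\sigma^2_i$ for the overlap. Our main result is the following.

\begin{theorem}\label{T1}
Consider Example 1 or 2 with any $K\ge2$ and any resampling defined for it. For every $\eps\in(0,1)$ there is $\lambda_0=\lambda_0(K,\eps)$ with the following property. For every $t\in(0,1)$ there is $\eta=\eta(K,\eps,t)>0$ such that, for all $\lambda\ge\lambda_0$ and all large enough $N$, with probability at least $1-Le^{-N\eta^2/L}$, any $\sigma^1,\sigma^2\in V$ with
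\begin{equation}\label{near}
\frac1NH^\ell_\lambda(\sigma^\ell)\ge\frac1N\max_VH^\ell_\lambda-\eta\sqrt\lambda,\qquad \ell=1,2,
\end{equation}
satisfy $|R_{1,2}|\le\eps$. In Example 2 one can take $\lambda_0=L/\eps$.
\end{theorem}

Theorem 1 in \cite{CP} gives this conclusion for even $K$ and $\lambda\ge L\eta^{-6}$. Since $\eta\to0$ as $t\to1$, for a given $\lambda$ it says nothing about sufficiently small perturbations. Theorem \ref{T1} removes the parity assumption and shows that one model, with $\lambda$ fixed, is chaotic under every perturbation of positive density.

The closest later result we know is due to Chen, Kim and Sen \cite{CKS}. For a version of Example 2 with resampled signs, any $K$ and any supercritical connectivity, they prove that $\e\la R_{1,2}^2\ra$ decays polynomially in $N$ for Gibbs samples at any temperature, including zero. At zero temperature this concerns a typical pair of exact maximizers, and the proof uses the random signs, which Example 1 lacks. A statement about all pairs cannot hold without a threshold. Indeed, in Example 2 the isolated variables can be flipped at no cost, so some pair of maximizers has $|R_{1,2}|\ge e^{-K\lambda}-o(1)$.

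The $K$-sat model behaves differently.

\begin{theorem}\label{T2}
Consider Example 3 with any $K\ge2$ and $t\in(0,1)$.
\begin{itemize}
\item[$(i)$] For each resampling, $\lambda\ge1$ and $N\ge2$, if $\sigma^\ell$ is a uniformly chosen maximizer of $H^\ell_\lambda$, independently for $\ell=1,2$, then $\e R_{1,2}\ge t/L$.
\item[$(ii)$] For resampling clauses and $\lambda\ge L$, there is $\eta=\eta(K,\lambda,t)>0$ such that, for large enough $N$, with probability at least $1-Le^{-N\eta^2/L}$, all pairs satisfying \eqref{near} have $|R_{1,2}|\le1-1/L$.
\end{itemize}
\end{theorem}

Part $(i)$ shows that the $K$-sat case of Theorem 1 in \cite{CP}, as stated in the arXiv version, is false. The Gaussian model used there to approximate $K$-sat has covariance function $(1+s)^K-1$. Its linear term is a random external field, which the Parisi functional in Section 3 of that paper omits. Part $(ii)$ says that the maximizers nevertheless move a macroscopic distance, which does not shrink as $t\to1$.

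To make $\eta$ in Theorem \ref{T1} independent of $\lambda$, we compare with the fully connected model, as in \cite{CP}. Let $H^1,H^2$ be jointly Gaussian copies of the centered process $H$ on $\{-1,+1\}^N$, with
\[
\e H(\sigma^1)H(\sigma^2)=NR_{1,2}^K,\qquad \e H^1(\sigma^1)H^2(\sigma^2)=NtR_{1,2}^K .
\]

\begin{theorem}\label{T3}
Let $K\ge3$ be odd. For any $\eps,t\in(0,1)$ there is $\eta>0$ such that, for large enough $N$,
\[
\frac1N\e\max_{|R_{1,2}|>\eps}\bigl(H^1(\sigma^1)+H^2(\sigma^2)\bigr)\le\frac2N\e\max H-\eta .
\]
\end{theorem}

The same statement for even $K\ge2$ is due to Chen, Handschy and Lerman \cite{CHL} (see Theorem 2$(i)$ in \cite{CP}), and we will use it. Their proof needs the convexity of $s^K$. For odd $K$, Eldan \cite{Eldan} proved chaos for Gibbs samples.

Our proofs do not use a Parisi formula. We cover the near maximizers by $e^{o(N)}$ small balls and show that the centers of the balls decorrelate with exponentially high probability. The second step is carried out for small $t$ and extended to all $t$ by the log-convexity of overlap moments, an idea of Chatterjee \cite{Chatt09}. Gauge symmetry was used to prove chaos in \cite{ChattEA,CKS}. The bound $L/\eps$ uses versions of stochastic stability \cite{AC} and pinning \cite{Mon}. In Examples 1 and 3 we must also control the correlation between a spin and its neighborhood, and our argument is related to the bivariate uniqueness method of \cite{AB}.

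Some questions remain open. The predicted linear vanishing of the density of local fields suggests that $1/\lambda$ is the true order of the largest overlap, but we have no matching lower bound. In Example 1 we obtain no rate for $\lambda_0$. In Example 3 we do not identify a limiting overlap, and we do not prove $(ii)$ for resampled signs.

\section{Proof of Theorem \ref{T1}}

Parts of this section apply to Example 3 as well, and will be used for Theorem \ref{T2}. We assume that $\lambda\ge1$.

\subsection{Preliminaries}

For $v,w\in\mathbb R^N$ let $R(v,w)=N^{-1}\sum_iv_iw_i$ and $\|v\|^2=R(v,v)$. Let $d=(1-R)/2$ be the normalized Hamming distance between configurations. A clause $x$ now means a tuple of indices together with its signs, and $\theta_x$ is the corresponding function on $V$. It takes two values, whose difference $\omega$ is $2$ in Examples 1 and 2 and $1$ in Example 3. Let $G$ be the Poisson process of clauses and $H_G=\sum_{x\in G}\theta_x$. For a random clause, $\e\theta_x(\sigma)$ is the same for all $\sigma\in V$. We denote by $\bar\theta_x$ the centered clause and by $\bar H_G$ the sum of centered clauses. The pair $(G^1,G^2)$ is a Poisson process with at most $2\lambda N$ points on average, whose points are pairs of clauses, one of which may be empty.

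We use four standard facts; see \cite{LP} for the Poisson calculus. First, by Hoeffding's inequality and a union bound,
\begin{equation}\label{hoef}
\e\bigl(\max_V\bar H_G^2\bigm| |G|\bigr)\le LN|G| .
\end{equation}
Second, Mecke's formula states that $\e\sum_{x\in G}f(x,G)=\lambda N\,\e f(x,G+x)$, where $x$ on the right is an independent clause. Third, if a function $F$ of a Poisson process with $\mu$ points on average changes by at most $C$ when a point is added, then
\begin{equation}\label{conc}
\p(|F-\e F|\ge s)\le L\exp\bigl(-s^2/(LC^2\mu)\bigr),\qquad 0\le s\le C\mu .
\end{equation}
Fourth, for each resampling, square integrable functions of $G$ have an orthogonal decomposition $\Phi=\sum_{n\ge0}\Phi_n$, not depending on $t$, such that
\begin{equation}\label{spec}
\e\Phi(G^1)\Phi'(G^2)=\sum_{n\ge0}t^n\,\e\Phi_n\Phi'_n .
\end{equation}
This is the Poisson chaos expansion when clauses are resampled, and the Efron--Stein decomposition given the indices when signs are resampled.

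Define
\[
S_\eta(G)=\{\sigma\in V:H_G(\sigma)\ge\max_VH_G-\eta N\},
\]
\[
\Delta_N(\eps)=\frac1N\Bigl(\max_V H_{G^1}+\max_V H_{G^2}-\max_{|R_{1,2}|>\eps}\bigl(H_{G^1}(\sigma^1)+H_{G^2}(\sigma^2)\bigr)\Bigr).
\]
Our goal is to prove $\liminf_N\e\Delta_N(\eps)>0$. The symbol $\eta_N$ always denotes a sequence tending to zero.

\subsection{A criterion for chaos}

A set is \emph{$\rho$-separated} if its points are at distance at least $\rho$ from each other. Call $\rho>0$ \emph{admissible} if for every $\eta_N$ there is $s_N=o(N)$ such that, for large $N$, with probability at least $0.9$, all $\rho$-separated subsets of $S_{\eta_N}(G)$ have at most $e^{s_N}$ points.

Given $\rho$, $\eta_N$ and $G$, choose uniformly an inclusion-maximal $\rho$-separated set $\mathcal N\subseteq S_{\eta_N}(G)$, and then a uniform point $\tau\in\mathcal N$. This rule commutes in law with permutations of the variables. In Example 2 it also commutes with the gauge transformations $\sigma_i\to\gamma_i\sigma_i$, $J\to J\gamma_{i_1}\cdots\gamma_{i_K}$, for $\gamma\in\{-1,+1\}^N$. Let $\tau^1,\tau^2$ be chosen in this way from $G^1,G^2$, conditionally independently.

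\begin{proposition}\label{crit}
Let $\rho$ be admissible, $\kappa\ge0$ and $0<t_0<t$. Suppose that for every $\eta_N$ and $a\in(0,1)$ there is a map $v(G,\sigma)\in[-2,2]^N$ such that, with $v^\ell=v(G^\ell,\tau^\ell)$,
\begin{itemize}
\item[$(i)$] at correlation $t_0$, $\p(|R(v^1,v^2)|>a)\le e^{-cN}$ for some $c>0$ and all large $N$;
\item[$(ii)$] with probability tending to one, $\|\sigma-v(G,\sigma)\|\le\kappa+a$ for all $\sigma\in S_{\eta_N}(G)$.
\end{itemize}
Then, at correlation $t$, $\liminf_N\e\Delta_N(\eps)>0$ whenever $\kappa+4\rho<\eps<1$.
\end{proposition}

\begin{proof}
Suppose not. Then, along a subsequence and for some $\eta_N$, with probability tending to one there are $\sigma^\ell\in S_{\eta_N}(G^\ell)$ with $|R_{1,2}|>\eps$. Write $t=t_0^\alpha$ with $\alpha\in(0,1)$, and choose $a$ with $a+4a^{\alpha/2}<\eps-\kappa-4\rho$. With probability at least $1/2$, such a pair exists, both sets $\mathcal N$ have at most $e^{s_N}$ points, and $(ii)$ holds for $G^1$. By maximality, we then have $d(\tau^\ell,\sigma^\ell)<\rho$ for $\ell=1,2$ with conditional probability at least $e^{-2s_N}$. In that case $|R(\tau^1,\tau^2)|>\eps-4\rho$. Hence
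\begin{equation}\label{lower}
\p\bigl(|R(v^1,\tau^2)|>4a^{\alpha/2}\bigr)\ge e^{-o(N)} .
\end{equation}

Take $k=2\lfloor c'N\rfloor$, with $c'>0$ so small that $4^ke^{-cN}\le a^k$. Let $\varphi(s)=\e R(v^1,v^2)^k$ at correlation $s$. Expanding the power and applying \eqref{spec} to the functions $\e(v_{i_1}\cdots v_{i_k}\mid G)$ gives $\varphi(s)=\sum_nw_ns^n$, with $w_n\ge0$ and $\sum_n w_n\le4^k$. By $(i)$, $\varphi(t_0)\le2a^k$, so H\"older's inequality yields
\[
\varphi(t)\le\varphi(t_0)^\alpha4^{k(1-\alpha)}\le2(4a^\alpha)^k .
\]
The bilinear form \eqref{spec} is positive semidefinite. By the Cauchy--Schwarz inequality, at correlation $t$,
\[
\e R(v^1,\tau^2)^k\le\varphi(t)^{1/2}\bigl(\e R(\tau^1,\tau^2)^k\bigr)^{1/2}\le2(2a^{\alpha/2})^k .
\]
The probability in \eqref{lower} is therefore at most $2^{1-k}$, a contradiction.
\end{proof}

\subsection{Counting near maximizers}

A large separated set always contains a point that does well on new random clauses.

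\begin{lemma}\label{greedy}
Let $f_1,\dots,f_n$ be i.i.d.\ copies of either $\bar\theta_x$ or $\sigma\mapsto J\sigma_i$ with $i$ uniform. Let $\rho\le1$ and $\gamma=2^{-K-5}\rho$. If $A\subseteq V$ is $\rho$-separated and $|A|\ge4\gamma^{-n}$, then $\e\max_A\sum_{j\le n}f_j\ge2\gamma n$.
\end{lemma}

\begin{proof}
In every case $\p(f_1(\sigma)\ne f_1(\sigma'))\ge2^{-K}\min(d,1-d)$, where $d=d(\sigma,\sigma')$. Let $B\subseteq A$ have at least four points. For each $\sigma$, at most one point of $B$ is at distance less than $\rho/2$ from $-\sigma$. So at least half of the ordered pairs in $B$ have $\min(d,1-d)\ge\rho/2$. If $p$ is the proportion of $B$ on which $f_1$ takes its larger value, it follows that $\e p(1-p)\ge4\gamma$.

Keep the part of $B$ with the larger value if $p\ge\gamma$, and the other part otherwise. At least a proportion $\gamma$ of $B$ is kept. The average of $f_1$ over $B$ has mean zero, and $\I(p\ge\gamma)-p\ge p(1-p)-2\gamma$. So the value of $f_1$ on the kept part has mean at least $2\gamma$. Apply this step $n$ times, starting from $A$.
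\end{proof}

\begin{proposition}\label{adm}
In all three examples $\rho=L/\sqrt\lambda$ is admissible. In Example 2, $\rho=L/\lambda$ is admissible.
\end{proposition}

\begin{proof}
We may assume that $\rho\le1$ and $\eta_N\ge N^{-1/2}$. Put $n=\lceil\sqrt{\eta_N}N\rceil$, so that $\eta_NN=o(n)$ and $n=o(N)$. Let $\mathcal B$ be the event that $S_{\eta_N}(G)$ contains a $\rho$-separated set with at least $4\gamma^{-2n}$ points. It suffices to show that $\p(\mathcal B)\le0.1$ for large $N$.

Let $G'$ be $G$ with $n$ new clauses. On $\mathcal B$ use Lemma \ref{greedy}, and off $\mathcal B$ keep an old maximizer. This gives the first inequality in
\[
2\gamma n\p(\mathcal B)-\eta_NN\le\e\max\bar H_{G'}-\e\max\bar H_G\le\e\frac n{|G'|}\max\bar H_{G'}\le\frac{Ln}{\sqrt\lambda}.
\]
The second holds because the increase is at most the sum of the new centered clauses at the new maximizer, and the clauses of $G'$ are exchangeable. The third follows from \eqref{hoef}. This proves the first claim.

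Now consider Example 2, where we may assume that $\lambda\ge32$. Fix $\delta>0$. In the rest of the proof, $o(1)$ denotes a quantity that vanishes as $N\to\infty$ and then $\delta\to0$. Put
\[
l=\lceil\lambda\rceil,\quad M=Kl,\quad B=2\cdot4^{M+1},\quad j_0=\lceil1/\delta\rceil,\quad h_*=B^{-j_0}/2 .
\]
A \emph{probe} of strength $s$ is a term $sJ\sigma_i$ with random $J$ and $i$. Let $W$ be a sum of Poiss$(n)$ probes of strength $h_*$. Let $\tH$ be $H_G+W$ plus Poiss$(N^{1/4})$ probes of each strength $4^kB^{-j}$, for $1\le k\le M$ and $1\le j\le j_0$. Adding a bounded number of further probes of these strengths changes the law of $\tH$ by $O(N^{-1/8})$ in total variation.

Let $\M_h$ be the set of configurations within $h$ of $\max\tH$. Let $U_h$ be the set of coordinates that are not constant on $\M_h$, and $u_h=|U_h|/N$. By the pigeonhole principle, some $h=B^{-j}$ with $1\le j\le j_0$ satisfies
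\begin{equation}\label{plateau}
\e(u_{Bh}-u_h)\le\delta .
\end{equation}
Put $y=Bh/2\le1/2$.

\smallskip\noindent\emph{Step 1: reduction to $\e u_y$.}
Let $\sigma^*$ maximize $\tH$. The probes outside $W$ contribute $o(n)$, so Lemma \ref{greedy} gives $\e W(\sigma^*)\ge h_*n(2\gamma\p(\mathcal B)-o(1))$. By Mecke's formula, $\e W(\sigma^*)=h_*n\,\e J\sigma'_i$, where $\sigma'$ maximizes $\tH+h_*J\sigma_i$. Since $\sigma'\in\M_{2h_*}\subseteq\M_y$, the spin $\sigma'_i$ does not depend on $J$ when $i\notin U_y$. Thus $2\gamma\p(\mathcal B)\le\e u_y+o(1)$, and it remains to prove that $\e u_y\le L/\lambda+o(1)$.

\smallskip\noindent\emph{Step 2: random coordinates in $U_y$ can be prescribed jointly.}
Call a tuple of indices \emph{free} if every assignment of signs to those of its entries that lie in $U_y$ is realized in $\M_y$. We claim that a uniform tuple $(i_1,\dots,i_M)$ is free with probability $1-o(1)$.

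Let $s_k=4^{M+1-k}h$ and $\tH_k=\tH+\sum_{j\le k}s_jJ_j\sigma_{i_j}$. Let $U^{k}$ be the set $U_h$ defined for $\tH_k$. Since $h+2\sum_k s_k\le y$, configurations within $h$ of $\max\tH_k$ lie in $\M_y$, and so $U^k\subseteq U_y$. The total variation bound gives $\e|U^k|/N=\e u_h+O(N^{-1/8})$. By \eqref{plateau},
\[
\p(i_k\in U_y\setminus U^{k-1})\le\delta+O(N^{-1/8}).
\]
If $i_k\in U^{k-1}$, every configuration with $\sigma_{i_k}\ne J_k$ lies at least $2s_k-h>s_k$ below $\max\tH_k$. The later probes can compensate at most $2s_k/3$, so all maximizers of $\tH_M$ have $\sigma_{i_k}=J_k$. A union bound over $k$ and the $2^M$ sign patterns proves the claim.

\smallskip\noindent\emph{Step 3: $u_y$ is rarely large.}
Add $l$ new clauses. If their $M$ indices form a free tuple, one point of $\M_y$ satisfies all those that meet $U_y$. The maximum then increases by at least $\sum_{j\le l}Z_j-y$, where $Z_j=1$ if the $j$th clause meets $U_y$, and otherwise $Z_j$ is its value at $\sigma^*$. Given $\tH$, the $Z_j$ are i.i.d.\ with mean at least $u_y$. If $u_y\ge1/2$, Chebyshev's inequality shows that $\sum_j Z_j-y\ge l/5$ with conditional probability at least $1/2$.

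On the other hand, the increase is at most the sum of the new clauses at the new maximizer. The new clauses are a uniform sample without replacement from all the clauses. So, by \eqref{hoef}, this sum has second moment at most $l+Ll^2/\lambda$. Therefore
\begin{equation}\label{large}
\p(u_y\ge1/2)\le L/\lambda+o(1).
\end{equation}

\noindent\emph{Step 4: counting links.}
Partition $U_y$ into classes, putting $i$ and $j$ together if $\sigma_i\sigma_j$ is constant on $\M_y$. Call a clause of $G$ a \emph{link} if its first two indices lie in the same class.

Consider a new clause such that $(i_1,i_2)$ is free, $i_1,i_2\in U_y$ and $i_3,\dots,i_K\notin U_{2y}$. It is satisfied by two points of $\M_y$ that differ at both $i_1$ and $i_2$. After the clause is added, the maximum lies between $\max\tH+1-y$ and $\max\tH+1$. The new set $\M_y$ therefore contains these two points, and all its points satisfy the clause and belong to the old set $\M_{2y}$. So the clause is a link of the new system. By Mecke's formula, Step 2 and \eqref{plateau},
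\[
N^{-1}\e\#\{\text{links}\}\ge\lambda\,\e u_y^2(1-u_y)^{K-2}-o(1).
\]

Two indices in the same class do not form a free pair. By Step 2, for any fixed $\zeta>0$, all classes have size at most $\zeta N$ with probability $1-o(1)$. The probability that some set of $s\le\zeta N$ variables contains the first two indices of at least $2s$ clauses is at most
\[
\sum_{1\le s\le\zeta N}\binom Ns\frac{(\lambda s^2/N)^{2s}}{(2s)!}\le\sum_{1\le s\le\zeta N}\Bigl(\frac{e^3\lambda^2s}{4N}\Bigr)^s,
\]
which tends to zero for small $\zeta=\zeta(\lambda)$. There are always at most $|G|$ links, so $N^{-1}\e\#\{\text{links}\}\le2\e u_y+o(1)$. Combining the two bounds gives
\[
\lambda2^{2-K}\bigl(\e u_y-\p(u_y\ge1/2)\bigr)_+^2\le2\e u_y+o(1).
\]
With \eqref{large}, this implies $\e u_y\le L/\lambda+o(1)$.
\end{proof}

\subsection{Weakly correlated systems}

Let $B_r(G,i)$ be the rooted hypergraph formed by the clauses containing a variable at distance less than $r$ from $i$, with their signs and the order of their variables. It converges in law to $B_r(\T)$, where $\T$ is the following Galton--Watson hypertree. The root carries Poiss$(K\lambda)$ i.i.d.\ \emph{branches}. A branch consists of a random clause, a uniform position of the root in it, and independent copies $\T_1,\dots,\T_{K-1}$ of $\T$ rooted at its other variables.

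A \emph{test function} $g$ is a finite linear combination of indicators $\I(B_r\cong o)$, where $r\ge0$ and $o$ is a finite rooted hypertree. Write $g(G)=(g(G,i))_{i\le N}$ and $\|g\|_2^2=\e g(\T)^2$. A new clause changes such an indicator at $i$ only if it is joined to $i$ by a path of length less than $r$ whose variables have degree at most the size of $o$. Hence it changes a bounded number of coordinates of $g(G)$. By \eqref{conc}, the empirical averages of test functions concentrate exponentially around their means on $\T$.

Consider the following condition: for every test function $g$ and every $\eta_N$,
\begin{equation}\label{LB}
\max_{\sigma\in S_{\eta_N}(G)}R(\sigma,g(G))\le\kappa\|g\|_2+o_P(1).
\end{equation}

\begin{lemma}\label{weak}
Let $K^2\lambda t_0<1$. In Example 2, conditions $(i)$ and $(ii)$ of Proposition \ref{crit} hold with $\kappa=0$, for either resampling. In Examples 1 and 3 with resampled clauses, they hold for any $\kappa$ satisfying \eqref{LB}.
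\end{lemma}

\begin{proof}
Let $G^0$ consist of the clauses that are not resampled at correlation $t_0$. Its local limit is a subcritical tree. Choose $r$ so that this tree has fewer than $r$ variables with probability at least $1-a$. Let $o_1,\dots,o_p$ be the rooted hypertrees with fewer than $r$ variables, and put $I_j=\{i:B_r(G^0,i)\cong o_j\}$. The set $I=\bigcup_jI_j$ is a union of tree components of $G^0$. With exponentially high probability, $|I|\ge(1-2a)N$. We will bound $|R(v^1,v^2)|$ by $11a$, which is enough since $a$ is arbitrary.

In Example 2, take $v=\sigma$. Choose $\gamma$ uniformly among the gauge transformations that fix $G^0$ and equal $1$ off $I$. Replacing $\tau^2$ by $(\gamma_i\tau^2_i)_i$ preserves the joint law of $(G^0,\tau^1,\tau^2)$. The restrictions of $\gamma$ to different components are independent. Moreover, $\e\gamma_i=0$ for $i\in I$. Indeed, a flip at $i$ extends to a transformation fixing its tree, by flipping one further variable in each clause met on the way to the leaves. Hoeffding's inequality now gives $|R(\tau^1,\tau^2)|\le3a$ with exponentially high probability.

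In Examples 1 and 3, choose a finite set $\mathcal O$ of hypertrees with $\p(B_r(\T)\notin\mathcal O)\le a/(4p)$. Let $\Pi_G$ be the orthogonal projection onto the span of the vectors $(\I(B_r(G,i)\cong o))_i$, $o\in\mathcal O$, and put $v=\sigma-\Pi_G\sigma$. The vector $\Pi_G\sigma$ equals $g(G)$ for some $g$ in a fixed compact, finite-dimensional set of test functions. Applying \eqref{LB} to a finite net of this set gives
\[
\|\Pi_G\sigma\|^2=R(\sigma,\Pi_G\sigma)\le\kappa\|\Pi_G\sigma\|+o_P(1)
\]
uniformly on $S_{\eta_N}(G)$. This proves $(ii)$.

Given $(G^1,\tau^1)$, the process $G^0$ is an independent thinning of $G^1$, and the probability that $i\in I_j$ depends only on the isomorphism class of $B_r(G^1,i)$. By the definition of $v$, only the sites with $B_r(G^1,i)\notin\mathcal O$ contribute to the conditional mean of $\sum_{i\in I_j}v^1_i$. With exponentially high probability there are at most $aN/(2p)$ of them, and $|G^1|\le 2\lambda N$. The bounded differences inequality for the thinning then gives, with exponentially high probability,
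\[
\Bigl|\sum_{i\in I_j}v^1_i\Bigr|\le\frac{aN}p\quad\text{for all }j\le p .
\]

Let $\pi$ be a uniform automorphism of $G^0$ fixing every point outside $I$. Replacing $v^2$ by $(v^2_{\pi(i)})_i$ preserves the joint law of $(G^0,v^1,v^2)$. These automorphisms act transitively on each $I_j$, so
\[
\Bigl|\e_\pi\sum_{i\in I}v^1_iv^2_{\pi(i)}\Bigr|\le2\sum_{j\le p}\Bigl|\sum_{i\in I_j}v^1_i\Bigr|\le2aN .
\]
Revealing $\pi$ one component at a time gives a martingale with increments at most $16r$. By Azuma's inequality, the sum over $I$ is at most $3aN$ in absolute value with exponentially high probability. The sites outside $I$ contribute at most $8aN$, and $(i)$ follows.
\end{proof}

\subsection{Local statistics of near maximizers}\label{sec:local}

We now study \eqref{LB} in Examples 1 and 3. Enumerate the indicators $\I(B_r\cong o)$ as $g_1,g_2,\dots$, and let $C_k\ge1$ bound the number of coordinates of $g_k(G)$ changed by a new clause. For $z$ in the separable Banach space with norm $|z|=\sum_kC_k|z_k|$, put $g^z=\sum_kz_kg_k$ and
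\[
\tH_G(\sigma)=H_G(\sigma)+NR(\sigma,g^z(G)),\qquad\Lambda_N(z)=N^{-1}\e\max_V\tH_G .
\]
The functions $\Lambda_N$ are convex and $1$-Lipschitz. So every subsequence has a further subsequence along which they converge pointwise to some $\Lambda$, and we let $N$ run along it. For a test function $g=g^{z'}$ and $h\in\mathbb R$, \eqref{conc} implies that
\begin{equation}\label{subgrad}
hR(\sigma,g(G))\le\Lambda(z+hz')-\Lambda(z)+o_P(1),
\end{equation}
uniformly over $\sigma$ within $\eta_NN$ of $\max\tH_G$.

By Mazur's theorem \cite{Phelps}, a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense set. At such a point $z$, \eqref{subgrad} shows that $R(\sigma,g(G))$ converges to a constant. The constant is linear in $g$ and bounded by $\e|g(\T)|$. Hence there is a function $m$ with $|m|\le1$ such that, uniformly over the same $\sigma$,
\begin{equation}\label{profile}
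R(\sigma,g(G))=\e m(\T)g(\T)+o_P(1)\quad\text{for every test function }g .
\end{equation}
Call $m$ a \emph{profile} if it arises in this way from some subsequence and some $z$ with $|z|<1/\lambda$. Let $\kappa(\lambda)$ be the supremum of $\|m\|_2$ over all profiles.

Evaluating $H_G$ at a maximizer of $\tH_G$ gives $\Lambda(z)-\Lambda(0)\le\e mg^z\le\kappa(\lambda)\|g^z\|_2$. By density, the inequality between the outer terms holds for all $|z|<1/\lambda$. Using \eqref{subgrad} at $z=0$ with small $h>0$, we conclude that \emph{\eqref{LB} holds with $\kappa=\kappa(\lambda)$}.

To bound $\kappa(\lambda)$ we use a cavity computation. Fix a profile $m$ with $q=\e m^2>0$, together with its $z$. A new clause changes the second term of $\tH_G$ by at most $1/\lambda$. Let $M^\pm(G)$ be the maximum of $\tH_G$ under the constraint $\sigma_1=\pm1$, attained at $\sigma^\pm=\sigma^\pm(G)$, and let $D=M^+-M^-$. We can always flip $\sigma_1$, in Example 1 together with an opposite spin of degree at most $3K|G|/N$. So $|D|\le L(\deg(1)+|G|/N+1)$ is tight, and \eqref{profile} applies to all configurations with value at least $\min(M^+,M^-)-2$. For a clause $x$, put
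\[
e^\pm(x)=M^\pm(G+x)-M^\pm(G)-\theta_x(\sigma^\pm)\in[-1/\lambda,\ \omega+1/\lambda].
\]

\begin{lemma}\label{rigid}
Let $x$ be a random clause with variable $1$ placed in a uniform position. Then $\limsup_N\e|e^\pm(x)|\le L/(q\sqrt\lambda)$.
\end{lemma}

\begin{proof}
We treat the sign $+$. Let $\sigma^{(i)}$ maximize $\tH_G$ subject to $\sigma_1=1$ and $\sigma_i\ne\sigma^+_i$, and let $\Gamma_i=M^+-\tH_G(\sigma^{(i)})$, with $\Gamma_1=\infty$. Then $e^+(x)\le1/\lambda+\sum_i(\omega-\Gamma_i)_+$, where the sum is over the other variables of $x$. It suffices to bound $\e(\omega-\Gamma_i)_+$ for uniform $i$.

Let $y$ be an unconstrained random clause. Mecke's formula and \eqref{hoef} give
\[
\e e^+(y)\le\frac1\lambda+\e\bar\theta_y(\sigma^+(G+y))=\frac1\lambda+\frac{\e\bar H_G(\sigma^+)}{\lambda N}\le\frac L{\sqrt\lambda}.
\]
If $i$ is the first index of $y$, then
\[
e^+(y)+1/\lambda\ge(\omega-\Gamma_i)_+\I\bigl(\theta_y(\sigma^{(i)})-\theta_y(\sigma^+)=\omega\bigr).
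\]
It remains to check that, given $G$ and $i$ with $\Gamma_i<\omega$, the last event has probability at least $q/L-o_P(1)$. In Example 3 it occurs whenever $\sigma^+$ violates $y$, which has probability $2^{-K}$. In Example 1 both configurations are balanced, so the probability is $(1+R^{K-1})/4+o(1)$, where $R=R(\sigma^+,\sigma^{(i)})$. Both configurations satisfy \eqref{profile}, so $2+2R=\|\sigma^++\sigma^{(i)}\|^2\ge4q-o_P(1)$. Hence $1+R^{K-1}\ge q-o_P(1)$.
\end{proof}

For a branch $b$, let $u(b)$ be the value of its clause with root spin $+1$ minus the value with root spin $-1$, when the other spins are replaced by $m(\T_k)$. In Examples 1 and 3, respectively,
\[
u(b)=-2\prod_{k<K}m(\T_k),\qquad u(b)=-J\prod_{k<K}\frac{1+J_km(\T_k)}2,
\]
where $J$ is the sign at the root. In both cases $\e u=0$; in Example 1 this is because $\e m=0$ by balance. Put $X(\T)=\lambda^{-1/2}\sum_{b\in\T}u(b)$. Its variance is $w(q)$, where, respectively,
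\[
w(s)=4Ks^{K-1},\qquad w(s)=K4^{1-K}(1+s)^{K-1}.
\]

\begin{lemma}\label{cavity}
There are random variables $Y\in\mathbb R$ and $\varsigma\in\{-1,+1\}$, defined jointly with $\T$, such that $\e(\varsigma\mid\T)=m(\T)$, $\varsigma(X+Y)\ge0$, and, for all bounded $\phi$ with two bounded continuous derivatives,
\[
\Var\,\e(\phi(Y)\mid\T)\le L\Bigl(\frac{\|\phi'\|_\infty^2}{q\sqrt\lambda}+\frac{\|\phi''\|_\infty^2}\lambda\Bigr).
\]
\end{lemma}

\begin{proof}
Let $x$ be as in Lemma \ref{rigid} and let $\sigma^*$ be a uniform maximizer of $\tH_G$. Consider the neighborhood of $1$ in $G$, the clause $x$ with the neighborhoods in $G$ of its other variables, and the numbers
\[
D(G),\quad D(G+x),\quad\theta_x(\sigma^+)-\theta_x(\sigma^-),\quad\sigma^*_1 .
\]
Along a further subsequence they converge jointly in law to some $(\T,b,D,D',\vartheta,\varsigma)$. Clearly $\varsigma D\ge0$. Exchangeability of the variables and \eqref{profile} give $\e(\varsigma\mid\T)=m(\T)$. The limit has three further properties.

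(a) By Lemma \ref{rigid}, $D'=D+\vartheta+e$, where $|e|\le L$ and $\e|e|\le L/(q\sqrt\lambda)$.

(b) The branch $b$ is independent of $(\T,D)$, and $\e(\vartheta\mid\T,D,b)=u(b)$. Indeed, given $G$, the other indices of $x$ are independent and uniform. The empirical means of $g(G,i)$ and $\sigma^\pm_ig(G,i)$ converge to the constants $\e g$ and $\e mg$, and $\theta$ is multilinear.

(c) The conditional law of $D'$ given $(\T,b)$ is the conditional law of $D$ given the tree, evaluated at the tree $\T+b$. To see this, apply Mecke's formula to the clauses containing $1$ and let $N\to\infty$. For bounded local $f$ and bounded continuous $\psi$, we get
\[
\e\,\psi(D)\sum_{b'\in\T}f(\T-b',b')=K\lambda\,\e\psi(D')f(\T,b).
\]
By Mecke's formula for the branches of $\T$, the left side also equals $K\lambda\,\e\bar\psi(\T+b)f(\T,b)$, where $\bar\psi(\T)=\e(\psi(D)\mid\T)$.

Put $Y=D/\sqrt\lambda-X$ and $\Phi(\T)=\e(\phi(Y)\mid\T)$. By (a), (b) and (c),
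\[
\Phi(\T+b)-\Phi(\T)=\e\Bigl(\phi\Bigl(Y+\frac{\vartheta-u(b)+e}{\sqrt\lambda}\Bigr)-\phi(Y)\Bigm|\T,b\Bigr).
\]
In the Taylor expansion, the first order term in $\vartheta-u(b)$ vanishes by (b). The absolute value of the difference is thus at most $\|\phi'\|_\infty\lambda^{-1/2}\e(|e|\mid\T,b)+L\|\phi''\|_\infty/\lambda$. The Poisson Poincar\'e inequality \cite{LP}, $\Var\Phi\le K\lambda\,\e(\Phi(\T+b)-\Phi(\T))^2$, completes the proof.
\end{proof}

\begin{lemma}\label{stable}
Let $m_n$ be profiles at connectivities $\lambda_n\to\infty$, with $\e m_n^2\to q>0$. For $s\in[0,q]$, let $Z,Z_s$ be centered jointly Gaussian with variances $w(q)$ and covariance $w(s)$. There is a nondecreasing $F:\mathbb R\to[-1,1]$ such that $\e F(Z)^2=q$, $\e m_n\to\e F(Z)$ along a subsequence, and
\[
\Psi(s):=\e F(Z)F(Z_s)\ge s\quad\text{whenever }(\e F(Z))^2<s<q .
\]
\end{lemma}

\begin{proof}
Take $X_n,Y_n,\varsigma_n$ from Lemma \ref{cavity}. By the central limit theorem, $X_n$ converges in law to $Z$. Along a subsequence, the monotone functions $x\mapsto\e\sgn(x+Y_n)$ converge to some $F$ at its continuity points.

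For $a>0$, choose a smooth $\phi$ with $\sgn(y-a)\le\phi(y)\le\sgn(y+a)$. Apply Lemma \ref{cavity} to translates of $\phi$ and let $a\to0$. It follows that $\e(\sgn(x+Y_n)\mid\T)-F(x)\to0$ in probability at every continuity point $x$ of $F$. On the event $x<X_n<x'$ we have $\sgn(x+Y_n)\le\varsigma_n\le\sgn(x'+Y_n)$. Condition on $\T$ and use a fine grid of continuity points. Since $Z$ has no atoms, we obtain
\begin{equation}\label{mF}
\e\bigl(m_n-F(X_n)\bigr)^2\to0 .
\end{equation}
This gives the claims about $\e F(Z)$ and $\e F(Z)^2$.

Let $q_{n,r}=\e\bigl[\e(m_n\mid B_r(\T))^2\bigr]$. As $r$ goes from $0$ to $\infty$, this increases from $(\e m_n)^2$ to $\e m_n^2$. Let $\T,\T'$ agree to depth $r+1$ and be conditionally independent beyond it. Then $\e m_n(\T)m_n(\T')=q_{n,r+1}$. The pair $(X_n(\T),X_n(\T'))$ is a centered compound Poisson sum with jumps $O(\lambda_n^{-1/2})$ and covariance $w(q_{n,r})$.

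Fix $s$ as in the statement. For large $n$ there is $r_n$ with $q_{n,r_n}\le s<q_{n,r_n+1}$. Along a subsequence, $q_{n,r_n}\to s'\le s$. The central limit theorem and \eqref{mF} give $q_{n,r_n+1}\to\Psi(s')$. By the Hermite expansion of $F$, the function $\Psi$ is nondecreasing on $[0,q]$. Hence $s\le\Psi(s')\le\Psi(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} assuming Theorem \ref{T3}}

In Example 1 we have $\kappa(\lambda)\to0$ as $\lambda\to\infty$. Otherwise Lemma \ref{stable} applies with $\e F(Z)=0$, and the Hermite expansion gives
\[
\Psi(s)=\sum_{j\ge1}a_j(s/q)^{j(K-1)},\qquad a_j\ge0,\quad\sum_{j\ge1}a_j=q .
\]
A bounded nonzero function is not linear, so $a_j>0$ for some $j\ge2$. Then $\Psi(s)<s$ on $(0,q)$, which contradicts the lemma.

Let $\delta(\lambda)=\liminf_N\e\Delta_N(\eps)$. By Propositions \ref{crit} and \ref{adm} and Lemma \ref{weak}, $\delta(\lambda)>0$ for every $t\in(0,1)$ as soon as $\eps>\kappa(\lambda)+L/\sqrt\lambda$ in Example 1, or $\eps>L/\lambda$ in Example 2. This defines $\lambda_0$. One point of the Poisson process changes $N\Delta_N$ by at most $L$, so $\delta$ is Lipschitz. It is therefore bounded away from zero on compact subsets of $[\lambda_0,\infty)$.

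For large $\lambda$ we use the Guerra--Toninelli interpolation \cite{GT}, as in \cite{CP}. For any nonempty $A\subseteq V^2$,
\begin{equation}\label{comp}
\Bigl|\e\max_A(\bar H_{G^1}+\bar H_{G^2})-\sqrt\lambda\,\e\max_A(H^1+H^2)\Bigr|\le L\lambda^{1/3}N .
\end{equation}
We recall the argument, to show that parity plays no role. The first process is a sum of Poiss$(\mu N)$ i.i.d.\ bounded centered functions $f$ on $V^2$, with $\mu\le2\lambda$. Its covariance is that of $\sqrt\lambda(H^1+H^2)$, up to an additive constant that does not affect the expected maximum. For $s\in[0,1]$, take Poiss$((1-s)\mu N)$ of these functions and add a Gaussian process with $s$ times the covariance. At inverse temperature $\beta\le1$, the derivative in $s$ of $N^{-1}\e\log\sum_A\exp\beta(\cdots)$ is
\[
\mu\,\e\Bigl(\frac{\beta^2}2\bigl(\la f^2\ra-\la f\ra^2\bigr)-\log\la e^{\beta f}\ra\Bigr)=O(\lambda\beta^3),
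\]
where $f$ is an independent copy and we used $\e\la f\ra=0$. Replacing free energies by maxima gives an error $O(\lambda\beta^2+1/\beta)$ per variable, and $\beta=\lambda^{-1/3}$ yields \eqref{comp}.

In Example 1 we also need $\e\max_VH=\e\max H-o(N)$. By gauge invariance, a uniformly chosen maximizer of $H$ is uniform on the cube. So it is within distance $N^{-1/3}$ of $V$ with probability tending to one. By the Gaussian maximal inequality, the largest increment of $H$ over this distance has mean $o(N)$.

Now \eqref{comp}, together with Theorem \ref{T3} for odd $K$ and \cite{CHL} for even $K$, gives $\delta(\lambda)\ge c\sqrt\lambda-L\lambda^{1/3}$ with $c=c(K,\eps,t)>0$. Consequently, there is $\eta\in(0,1/2)$ such that $\delta(\lambda)\ge5\eta\sqrt\lambda$ for all $\lambda\ge\lambda_0$. By \eqref{conc}, for large $N$ we have $\Delta_N(\eps)>2\eta\sqrt\lambda$ with probability at least $1-Le^{-N\eta^2/L}$. On this event no pair satisfying \eqref{near} has $|R_{1,2}|>\eps$. \qed

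\section{Proof of Theorem \ref{T2}}

We will use the familiar bound
\begin{equation}\label{gs}
\e\max\bar H_G\ge\sqrt\lambda N/L .
\end{equation}
To verify it, set $\sigma_i=1$ for $i\le N/2$. For $i>N/2$, choose $\sigma_i$ to maximize the sum of the clauses whose first index is $i$ and whose other indices are at most $N/2$. The coefficient of $\sigma_i$ in this sum is a symmetric random walk with a Poisson number of steps of mean at least $\lambda/L$. So the centered sum has mean at least $\sqrt\lambda/L$. All other clauses are independent of $\sigma$ and contribute mean zero.

\subsection{The overlap is positive}

Let $\la\cdot\ra$ and $\la\cdot\ra_+$ be the Gibbs averages for $\beta H_G$ and $\beta H_{G+x}$, where $x$ is an independent clause. Put $f_k=(1+J_k\sigma_{i_k})/2$ and $f_0=\prod_{k=1}^K f_k=-\theta_x$, and let $a=1-e^{-\beta}$. Since $e^{\beta\theta_x}=1-af_0$ and $f_kf_0=f_0$,
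\[
\la f_k\ra-\la f_k\ra_+=\frac{a\la f_0\ra}{1-a\la f_0\ra}\,\la1-f_k\ra,\qquad 0\le k\le K .
\]
Since $1-f_0\le\sum_{k\ge1}(1-f_k)$, the difference for $k=0$ is at most the sum of the others. We have $\e\la f_0\ra=2^{-K}$ and $\e\la f_k\ra=1/2$ for $k\ge1$, so
\[
\e\la\bar\theta_x\ra_+\le-\frac12\sum_{k\le K}\e J_k\la\sigma_{i_k}\ra_+ .
\]
Let $h_i$ be minus the sum of the signs of all occurrences of $i$ in $G$. By Mecke's formula, the last inequality reads $2\e\la\bar H_G\ra\le\sum_i\e h_i\la\sigma_i\ra$. Let $\beta\to\infty$, and denote by $\Phi(G)$ the mean of $\sigma_1$ over the maximizers. Symmetry and \eqref{gs} give $\e h_1\Phi\ge\sqrt\lambda/L$.

For each resampling, $\e(h_1(G^2)\mid G^1)=th_1(G^1)$, so $h_1$ belongs to the level $n=1$ in \eqref{spec}. Also $\e h_1^2=K\lambda$. Therefore
\[
\e R_{1,2}=\e\Phi(G^1)\Phi(G^2)\ge t\,\frac{(\e h_1\Phi)^2}{\e h_1^2}\ge\frac tL .
\]
This proves $(i)$.

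\subsection{The overlap is bounded away from one}

We first show that every profile satisfies $|\e m|\le1-1/L$ when $\lambda\ge L$. A maximizer of $\tH_G$ is within $2N/\lambda$ of $\max H_G$, and by \eqref{profile} its magnetization converges to $\e m$. There are at most $e^{c(\gamma)N}$ configurations with absolute magnetization above $1-\gamma$, where $c(\gamma)\to0$ as $\gamma\to0$. By Hoeffding's inequality, the expected maximum of $|\bar H_G|$ over them is at most $L\sqrt{c(\gamma)\lambda}\,N+o(N)$. For small $\gamma=\gamma(K)$ and large $\lambda$, \eqref{gs} therefore rules out $|\e m|>1-\gamma$.

Suppose that $\limsup_{\lambda\to\infty}\kappa(\lambda)=1$. Lemma \ref{stable} then gives a nondecreasing $F$ with $q=\e F(Z)^2=1$ and $|\e F(Z)|<1$. So $F=\sgn(\cdot-x_0)$ almost everywhere, for some $x_0\in\mathbb R$. As $s\uparrow1$, the probability that $Z$ and $Z_s$ lie on opposite sides of $x_0$ is of order $\sqrt{1-s}$. Thus $\Psi(s)<s$ for $s$ close to $1$, contradicting the lemma.

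Hence $\kappa(\lambda)\le1-1/L$ for $\lambda\ge L$. After increasing $L$, Propositions \ref{crit} and \ref{adm} and Lemma \ref{weak} give $\liminf_N\e\Delta_N(1-1/L)>0$ for all $t\in(0,1)$. Part $(ii)$ now follows from \eqref{conc}. \qed

\section{Proof of Theorem \ref{T3}}

Define $S_\eta$, $\Delta_N$ and admissibility for the Gaussian Hamiltonians on $\{-1,+1\}^N$. The Hermite expansion gives \eqref{spec}, so Proposition \ref{crit} holds with the same proof. Since $K$ is odd,
\begin{equation}\label{odd}
1-R(\sigma,\sigma')^K\ge d(\sigma,\sigma').
\end{equation}

\subsection{Small correlation}

We show that there are $c,t_0>0$, depending only on $K$, such that for each $q=2^{-j}$, $j\ge1$, and all large enough $N$,
\begin{equation}\label{ind}
\e\Delta_N(q)\ge cq^2\quad\text{for all }t\in[0,t_0].
\end{equation}

Consider the Gibbs measure at inverse temperature $\beta$ on any fixed set of pairs, for $H^1(\sigma^1)+H^2(\sigma^2)$ plus any independent term. Let $(\sigma^1,\sigma^2)$ and $(\tilde\sigma^1,\tilde\sigma^2)$ be two replicas, and let $t\le1/2$. Write $H^1=tH^2+\sqrt{1-t^2}\,H'$, where $H'$ is an independent copy of $H$. Gaussian integration by parts gives
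\[
\beta\sqrt{1-t^2}\,\e\bigl\la1-R(\sigma^1,\tilde\sigma^1)^K\bigr\ra=N^{-1}\e\la H'(\sigma^1)\ra\le\sqrt{2\log2}.
\]
By \eqref{odd} and the same argument for the second system,
\begin{equation}\label{sum}
\beta\,\e\la d(\sigma^\ell,\tilde\sigma^\ell)\ra\le L,\qquad\ell=1,2 .
\end{equation}

First let $t=0$, and add the term $h\sum_ig_i\sigma^1_i\sigma^2_i$ with independent standard Gaussian $g_i$. The derivative in $h$ of $(\beta N)^{-1}\e\log\sum\exp\beta(\cdots)$ is at most
\[
2\beta h\,\e\la d(\sigma^1,\tilde\sigma^1)+d(\sigma^2,\tilde\sigma^2)\ra\le Lh .
\]
Letting $\beta\to\infty$, we see that this term raises the expected maximum by at most $Lh^2N$. By Jensen's inequality we may replace $g_i$ by $\sqrt{2/\pi}\sgn g_i$. The signs can be absorbed into $\sigma^2$, since $H^2$ is gauge invariant and independent of $H^1$. Hence, for either sign and all $h>0$,
\[
\frac1N\e\max_{\pm R_{1,2}>q}\bigl(H^1(\sigma^1)+H^2(\sigma^2)\bigr)\le\frac2N\e\max H+Lh^2-hq .
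\]
Optimize in $h$ and combine the two signs by Gaussian concentration. This gives $c=c(K)>0$ such that $\e\Delta_N(q)\ge2cq^2$ at $t=0$, for large $N$.

We now prove \eqref{ind} by induction on $j$. Take $\beta=\sqrt N$, and let $\varphi(t)$ be the free energy, normalized as above, of the pairs with $|R_{1,2}|>q$. Uniformly in $t$, it equals $2N^{-1}\e\max H-\e\Delta_N(q)+o(1)$. Moreover,
\[
\varphi'(t)=\beta\,\e\bigl\la R(\sigma^1,\sigma^2)^K-R(\sigma^1,\tilde\sigma^2)^K\bigr\ra .
\]
Suppose that $\e\Delta_N(q)\le\frac32cq^2$ at some $t\le t_0$. By Gaussian concentration, outside an event of exponentially small probability, each replica has energy within $\frac74cq^2N$ of $\max H^1+\max H^2$. Then $(\sigma^1,\sigma^2)$ and $(\sigma^1,\tilde\sigma^2)$ are both within $\frac72cq^2N$ of this sum. By \eqref{ind} for $2q$ and concentration, both overlaps are at most $2q$ in absolute value, again with exponentially high probability. For $j=1$ this bound is trivial.

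The two overlaps differ by at most $2d(\sigma^2,\tilde\sigma^2)$. Using \eqref{sum} and $K\ge3$, we get, for large $N$,
\[
\varphi'(t)\le2K(2q)^{K-1}\beta\,\e\la d(\sigma^2,\tilde\sigma^2)\ra+o(1)\le L_1q^2,
\]
where $L_1$ depends only on $K$. Set $t_0=\min(1/2,c/(4L_1))$. The function $t\mapsto\e\Delta_N(q)$ is continuous and starts above $\frac32cq^2$. On any subinterval of $[0,t_0]$ where it is at most $\frac32cq^2$, it decreases by at most $cq^2/4+o(1)$. So it stays above $cq^2$, which proves \eqref{ind}.

\subsection{Arbitrary correlation}

Every $\rho>0$ is admissible. Indeed, for an independent copy $H'$ of $H$ and $h>0$,
\[
\e\max H-\eta N+h\,\e\max_{S_\eta}H'\le\e\max(H+hH')=\sqrt{1+h^2}\,\e\max H .
\]
Taking $h=\sqrt\eta$ gives $\e\max_{S_\eta}H'\le L\sqrt\eta\,N$. Let $P$ be the largest size of a $\rho$-separated subset of $S_\eta$. By \eqref{odd} and Sudakov's minoration \cite{LT}, applied given $H$,
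\[
\e\sqrt{\rho N\log P}\le L\sqrt\eta\,N .
\]
For $\eta=\eta_N$, Markov's inequality gives $\log P=o(N)$ with probability tending to one.

For $t\le t_0$, Theorem \ref{T3} follows from \eqref{ind}. For $t>t_0$, apply Proposition \ref{crit} with $v=\sigma$, $\kappa=0$ and $\rho<\eps/4$. Condition $(ii)$ is trivial. Condition $(i)$ follows from \eqref{ind} and Gaussian concentration of $\Delta_N$, since $\tau^1$ and $\tau^2$ are within $\eta_NN$ of the maxima. \qed

\end{document}
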